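\documentclass[aps,eqsecnum,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Constraining the swiss-cheese IR-fixed point cosmology with the geometry of its holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that cosmic acceleration is produced by a running cosmological constant $\Lambda\propto k^{b}$ inside the holes of a swiss-cheese spacetime, with $k$ set by the inverse proper radius of a hole. A comparison with $\Lambda$CDM at the one percent level was reported to allow $b\le 2.08$ and to support the infrared fixed point $b=2$. We derive an inequality which reproduces that limit and shows that it requires a hole of areal radius $18$ Mpc to have a proper radius of about $200$ Mpc or more. We then prove that the metric of the model cannot supply this length. For weakly gravitating clusters the same criterion gives $b\le0.151$, whatever the amplitude of the running, the cluster mass and the history of its growth. This limit cannot be lowered below $0.13$. A published fit to baryon acoustic oscillations and supernovae translates into $b=0.26\pm0.12$. The fixed point is therefore excluded in this model, and neither a slowly running Newton constant nor the propagation of light through the holes restores it. Finally, for arbitrary running and arbitrary integration constants, we prove that a spectrum of hole masses can be matched to a single background only if the expansion is exactly that of $\Lambda$CDM.
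\end{abstract}

\maketitle

\section{Introduction}

The vacuum energy needed to account for the acceleration of the Universe \cite{SN} lies some 120 orders of magnitude below the Planck density \cite{Weinberg}, and it happens to be comparable with the matter density today. A mechanism that built it out of known scales would remove both puzzles.

Kofinas and Zarikas \cite{KZ} proposed such a mechanism within the Asymptotic Safety (AS) approach to quantum gravity \cite{Reuter}. Each galaxy or cluster sits in a hole of an Einstein--Straus universe \cite{ES}. The hole carries a Schwarzschild--de Sitter metric whose cosmological constant runs as $k^b$, with $b$ near the value $2$ of a conjectured infrared (IR) fixed point \cite{BRir}. They found that the cutoff $k=\xi/R$, with $R$ the areal radius, gives the wrong equation of state. The cutoff $k=\xi/D$, with $D$ the proper distance, appeared to give the right one with couplings of order unity.

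The model has since been tested several times. A likelihood analysis found it statistically equivalent to $\Lambda$CDM \cite{ABKZ}. Mitra, Zarikas, Bonanno, Good and G\"udekli \cite{M} let $b$ vary. They obtained $b\le2.08$ and $b\le 2.11$ for mean deviations from $\Lambda$CDM of $1\%$ and $5\%$, with a preferred value $b=2.065$, and concluded that the expansion supports an IR fixed point without fine tuning. They left open whether a redshift-dependent cluster mass could rescue the cutoff $k=\xi/R$. A running Newton constant was added in \cite{ABMZ}, and the program is reviewed in \cite{Z}. Swiss-cheese models built from regular black holes \cite{regular} use a different mechanism and are not our subject.

In \cite{KZ,ABKZ,M,ABMZ} the present proper radius $D_0$ of a hole is an integration constant, adjusted to give the observed dark energy. However, $D_0$ is also a length in a specified geometry. Here we ask whether that geometry can supply it, and we find that it cannot.

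The present work contains four new results.
\begin{enumerate}
\item We obtain the $H(z)$ limits of \cite{M} analytically and show that they are lower bounds on $D_0$. An upper bound on $D_0$ then replaces $b\le2.08$ by $b\le0.29$ without any weak-field assumption.
\item For weakly gravitating clusters we obtain the nearly optimal limit $b\le0.151$. It holds for any growth of the cluster mass, which answers the question of \cite{M} in the negative. We extend it to general renormalization group (RG) trajectories, including those of \cite{ABMZ}.
\item Even if $D_0$ is left free, we prove that a spectrum of masses forces the expansion to be that of $\Lambda$CDM.
\item We bound the distance--redshift relation along individual rays, and show that the holes cannot make the fixed point look like $\Lambda$CDM.
\end{enumerate}

The paper is organized as follows. Sec.~\ref{I} sets up the model. Sec.~\ref{II} derives the constraints and compares them with published fits. Our conclusions are in Sec.~\ref{III}. We set $c=\hbar=a_0=1$ and $\ell_P^2=G_N$.

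\section{Running couplings and swiss-cheese geometry}
\label{I}

\subsection{Asymptotic Safety in the IR}

For an RG trajectory with positive $G_k$ and $\Lambda_k$ define
\begin{equation}
b(k)=\frac{d\ln\Lambda_k}{d\ln k},\qquad \eta_N(k)=\frac{d\ln G_k}{d\ln k}.
\end{equation}
A fixed point of $\Lambda_k/k^2$ corresponds to $b=2$, and $\eta=2-b$ is the anomalous dimension of \cite{M}. The model tested there is
\begin{equation}
G_k=G_N,\qquad \Lambda_k=\tilde\gamma\,\ell_P^{\,b-2}k^b,\qquad 0\le b\le3 .
\label{power}
\end{equation}
We use (\ref{power}) except in Secs.~\ref{runG} and \ref{spectrum}, where the running is general.

\subsection{The matching}

Outside the central body a static hole has the metric
\begin{equation}
ds^2=-F\,dT^2+\frac{dR^2}{F}+R^2d\Omega^2,\qquad
F=1-\frac{2G_kM}{R}-\frac{\Lambda_kR^2}{3}.
\label{hole}
\end{equation}
It is joined to a Friedmann--Lema\^itre--Robertson--Walker (FLRW) background, with scale factor $a$ and curvature $\kappa$, at the Sch\"ucking radius $R_S=a\,r_\Sigma$. As in \cite{KZ,M}, the hole contains the matter that was removed to make it:
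\begin{equation}
M=\frac{4\pi}{3}\rho R_S^3,\qquad \rho=\rho_0a^{-3}.
\label{mass}
\end{equation}

We need one standard consequence of the Darmois conditions, which also holds for holes that are not static \cite{FST}. Continuity of the induced metric makes $R$ and its derivative along the boundary continuous. Continuity of $K_{\theta\theta}=R\,n^\mu\partial_\mu R$ does the same for the normal derivative. Hence the invariant $F=g^{\mu\nu}\partial_\mu R\,\partial_\nu R$ is continuous. In the background it equals $1-(H^2+\kappa/a^2)R^2$, and so
\begin{equation}
H^2+\frac{\kappa}{a^2}=\frac{1-F(R_S)}{R_S^2}=\frac{8\pi}{3}G_k\rho+\frac{\Lambda_k}{3},
\label{fried}
\end{equation}
with the couplings evaluated on the boundary. For a static hole $M$ and $r_\Sigma$ are constant. For a growing hole we let the boundary value of $F$ keep the form (\ref{hole}) with $M=M(t)$, and then (\ref{mass}) and (\ref{fried}) still apply.

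\subsection{Cosmic acceleration and the proper distance}

Following \cite{BRbh,KZ}, the cutoff is
\begin{equation}
k=\frac{\xi}{D},\qquad \frac{dD}{dR}=F^{-1/2}.
\label{D}
\end{equation}
We write $D_S$ for $D$ on the boundary, $D_0$ for its present value, and
\begin{equation}
N=\frac{D_0}{r_\Sigma},\qquad s=\frac{d\ln D}{d\ln R}=\frac{R}{D\sqrt F}.
\end{equation}
Let $\Omega_m$ and $\Omega_{DE}$ be the two terms on the right of (\ref{fried}) divided by $H^2$. For a static hole, multiplying (\ref{fried}) by $a^2$ and differentiating gives the deceleration parameter
\begin{equation}
q=\tfrac12\Omega_m\,(1+s\eta_N)-\tfrac12\Omega_{DE}\,(2-sb).
\label{q}
\end{equation}
For constant $G$ the dark energy equation of state is
\begin{equation}
1+w=\frac{s\,b}{3}.
\label{w}
\end{equation}
Both formulas are exact for any $\kappa$. Thus $b\simeq2$ can imitate a cosmological constant only if $s\ll1$, that is, only if the proper radius greatly exceeds the areal radius.

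We call a hole \emph{weak} if everywhere outside the central body
\begin{equation}
1\le F^{-1/2}\le1+\epsilon,\qquad |D/R-1|\le\epsilon,\qquad \epsilon=10^{-4}.
\label{weak}
\end{equation}
This is the situation of real clusters when $D$ is measured from the centre. Indeed $D-R=\int(F^{-1/2}-1)\,dR$, and to first order the integrand is $G_NM(R)/R+\Lambda_kR^2/6$. For a cluster of $10^{15}M_\odot$ the first term is at most about $5\times10^{-5}$, in line with the gravitational redshifts measured in clusters \cite{Wojtak}. The second is $6\times10^{-6}$ at the present boundary. For a weak static hole
\begin{equation}
\frac{1}{1+\epsilon}\le s\le\frac{1+\epsilon}{1-\epsilon}.
\label{s}
\end{equation}
We will say explicitly where (\ref{weak}) is used.

\section{Methodology and analytic results}
\label{II}

We adopt the test of \cite{M}. The universe is flat, with $\Omega_{m0}=0.315$, $\Omega_{DE0}=0.685$ and $H_0=67.4\ {\rm km\,s^{-1}Mpc^{-1}}$. Let $H_\Lambda(z)$ be the $\Lambda$CDM rate with these parameters, and let $\langle\cdot\rangle$ be the uniform average over $0\le z\le1.2$. A model is accepted at tolerance $\delta$ if its mean relative error satisfies
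\begin{equation}
\Delta\equiv\big\langle\,|H/H_\Lambda-1|\,\big\rangle\le\delta .
\end{equation}

Let $X(z)=\Omega_{DE0}H_0^2/H_\Lambda^2(z)$, and let $G_0,\Lambda_0$ be the present boundary values of the couplings. Eq.~(\ref{fried}) reads
\begin{equation}
\frac{H^2}{H_\Lambda^2}=(1-X)\frac{G_k}{G_0}+X\frac{\Lambda_k}{\Lambda_0}.
\label{ratio}
\end{equation}
Since $|x-1|\ge\ln x$ and the logarithm is concave,
\begin{equation}
\Delta\ge\frac12\Big\langle(1-X)\ln\frac{G_k}{G_0}+X\ln\frac{\Lambda_k}{\Lambda_0}\Big\rangle .
\label{master}
\end{equation}
For the model (\ref{power}) the right side is $\frac b2\langle X\ln(D_0/D_S)\rangle$. We need three averages of elementary functions,
\begin{equation}
\Big\langle\frac{Xz}{1+z}\Big\rangle=0.1059,\qquad
\langle X\ln(1+z)\rangle=0.1334,\qquad
\langle(1-X)\ln(1+z)\rangle=0.3121 .
\label{avg}
\end{equation}
They can be checked by Simpson's rule with step $0.1$.

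\subsection{$b$ constraint with a free proper radius}
\label{free}

First leave $D_0$ arbitrary, as in the earlier literature. Since $F\le1$, Eq.~(\ref{D}) gives
\begin{equation}
D_S\le D_0-r_\Sigma(1-a).
\end{equation}
The approximate Hubble rate used in \cite{KZ,ABKZ,M} corresponds to equality here, so it is a lower bound on the exact one. We obtain $\ln(D_0/D_S)\ge1-D_S/D_0\ge z/[N(1+z)]$, and (\ref{master}) yields
\begin{equation}
\Delta\ge0.0529\,\frac{b}{N}.
\label{bN}
\end{equation}

In \cite{M} the values $\tilde\gamma=5$ and $\xi=9$ are held fixed. The condition $\Lambda_0=3\Omega_{DE0}H_0^2$ then ties $b$ to $N$:
\begin{equation}
b=\frac{\ln[\tilde\gamma/(3\Omega_{DE0}H_0^2\ell_P^2)]}{\ln[D_0/(\xi\ell_P)]}
=\frac{281.48}{129.70+\ln(Nr_\Sigma/{\rm Mpc})}.
\label{amp}
\end{equation}
Inserting $N\ge0.0529\,b/\delta$ gives an upper limit on $b$. Table~\ref{T1} shows that it reproduces all four limits obtained from $H(z)$ in \cite{M}.

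Those limits are therefore statements about the length $D_0$. For clusters, the edge of the $1\%$ window has $N\simeq11$, or $D_0\simeq200$ Mpc. By (\ref{amp}), smaller $b$ needs a longer hole. The preferred value $b=2.065$ needs $D_0\simeq740$ Mpc, and $b=2$ needs $6\times10^4$ Mpc. In each case the areal radius is $18$ Mpc.

\begin{table}[h]
\begin{tabular}{lcccccc}
\hline
Hole & $\delta$ & Ref.~\cite{M} & Eqs.~(\ref{bN}), (\ref{amp}) & $N$ needed & Eq.~(\ref{bgen}) & Eq.~(\ref{bweak})\\
\hline\hline
Cluster, $r_\Sigma=18$ Mpc & $1\%$ & 2.08 & 2.085 & 11.0 & 0.29 & 0.151\\
 & $5\%$ & 2.11 & 2.110 & 2.2 & 1.42 & 0.76\\
Galaxy, $r_\Sigma=0.83$ Mpc & $1\%$ & 2.13 & 2.133 & 11.3 & 0.29 & 0.151\\
 & $5\%$ & 2.16 & 2.160 & 2.3 & 1.42 & 0.76\\
\hline
\end{tabular}
\caption{Upper limits on $b$. The fifth column is the smallest $D_0/r_\Sigma$ that the old limit requires. The last two columns are the new limits, without and with the weak-field assumption. They do not depend on $\tilde\gamma$ or $\xi$.}
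\label{T1}
\end{table}

\subsection{$b$ constraint from the length of a hole}
\label{length}

One might hope that a horizon, or the running itself, stretches the hole. We now bound this effect without assuming weak fields.

Suppose that (\ref{hole}) and (\ref{power}) hold for $R_*\le R\le R_S$, with $F>0$ for $R>R_*$ and $F(R_*)\ge0$. Let $D_*$ and $\Lambda_*$ be the values at $R_*$, and assume $\Lambda_*R_S^2<1$. Because $b\ge0$, we have $\Lambda_k\le\Lambda_*$ throughout the interval. Subtracting $R_*F(R_*)\ge0$ from $RF(R)$ eliminates the mass:
\begin{equation}
RF(R)\ge R-R_*-\frac{\Lambda_*}{3}(R^3-R_*^3)\ge(R-R_*)(1-\Lambda_*R_S^2).
\end{equation}
Put $R_S=R_*\cosh^2\chi$. Then
\begin{equation}
\int_{R_*}^{R_S}\frac{dR}{\sqrt{1-R_*/R}}=R_S\Big(\tanh\chi+\frac{\chi}{\cosh^2\chi}\Big).
\end{equation}
The bracket has derivative $2(1-\chi\tanh\chi)/\cosh^2\chi$. It is therefore largest where $\chi\tanh\chi=1$, and there it equals $\chi=1.1997$. Hence, for every $M$ and every integration constant,
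\begin{equation}
D_S-D_*\le\frac{1.2\,R_S}{\sqrt{1-\Lambda_*R_S^2}}.
\label{len}
\end{equation}

Let $D_c$ be the proper radius of the core, by which we mean the region where (\ref{hole}) and (\ref{power}) need not apply. It contains the matter of the cluster and any ultraviolet modification. Apply (\ref{len}) today with $D_*=\max(D_c,D_0/10)$. For $r_\Sigma\le18$ Mpc and $b\le3$ we have $\Lambda_*r_\Sigma^2\le10^3\Lambda_0r_\Sigma^2<0.034$. It follows that
\begin{equation}
N\le\max\Big\{\frac{D_c}{r_\Sigma}+1.221,\ 1.357\Big\}.
\end{equation}
To reach $N=11$, the cluster itself would need a proper radius above $170$ Mpc. The largest sizes quoted in \cite{KZ} are $5$ Mpc for a cluster and $0.15$ Mpc for a galaxy with its halo. With these values of $D_c$ we get $N\le1.5$ in both cases, and (\ref{bN}) gives
\begin{equation}
b\le28.4\,\delta .
\label{bgen}
\end{equation}
The fixed point already fails at $\delta=5\%$.

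For weak holes we can do better, and we can let the mass evolve. We use only the second inequality in (\ref{weak}), on the boundary at each time. It holds trivially for the cutoff $k=\xi/R$. By (\ref{mass}),
\begin{equation}
\frac{D_0}{D_S}\ge\frac{1-\epsilon}{1+\epsilon}\,(1+z)\Big[\frac{M(0)}{M(z)}\Big]^{1/3}.
\label{growth}
\end{equation}
Accretion and mergers give $M(z)\le M(0)$. Eqs.~(\ref{master}) and (\ref{avg}) then imply $\Delta\ge0.0666\,b$. We have shown that \emph{for weak holes whose mass does not decrease with time, and for all $\tilde\gamma$ and $\xi$,}
\begin{equation}
b\le15.1\,\delta .
\label{bweak}
\end{equation}
Growth only makes the dark energy dilute faster. Keeping $\Lambda_k$ constant with $b>0$ would require constant $R_S$, that is, clusters that lose mass as $M\propto(1+z)^3$.

The limit (\ref{bweak}) is close to optimal. For a weak static hole put $y=D_0/D_S$, so that $1\le y\le(1+z)(1+\epsilon)/(1-\epsilon)$. From (\ref{ratio}),
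\begin{equation}
0\le\frac{H}{H_\Lambda}-1\le\frac X2\,(y^b-1)\le\frac b2\,Xy^b\ln y ,
\end{equation}
and so $\Delta\le0.0669\,b\,(2.201)^b$. This is below $0.01$ for $b\le0.13$. The true $1\%$ threshold thus lies between $0.13$ and $0.151$.

\subsection{Observational data and fine tuning}

The test above holds $\Omega_{m0}$ and $H_0$ fixed, so it is not a statistical constraint. Such a constraint follows from (\ref{w}) and (\ref{s}). For weak static holes, $1+w=b/3$ at all times, with a relative error of at most about $2\epsilon$. The background is thus that of $w$CDM, and published $w$CDM fits are measurements of $b$. Table~\ref{T2} lists three that use only late-time data. The most precise places $b=2$ about fourteen standard deviations from the central value.

\begin{table}[h]
\begin{tabular}{lcc}
\hline
Data & published $w$ & $b=3(1+w)$\\
\hline\hline
DES supernovae \cite{DES} & $-0.82^{+0.15}_{-0.11}$ & $0.54^{+0.45}_{-0.33}$\\
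DESI DR2 baryon acoustic oscillations \cite{DESI} & $-0.916\pm0.078$ & $0.25\pm0.23$\\
DESI DR2 and Pantheon+ supernovae \cite{DESI} & $-0.914\pm0.040$ & $0.26\pm0.12$\\
\hline
\end{tabular}
\caption{Published flat $w$CDM constraints ($68\%$), translated to the exponent $b$. No new fit is involved.}
\label{T2}
\end{table}

Fine tuning also returns. For $D_0=18$ Mpc the present dark energy density requires
\begin{equation}
\tilde\gamma\,\xi^b=3\Omega_{DE0}(H_0\ell_P)^2(D_0/\ell_P)^b\simeq10^{-121.5+58.5\,b}.
\end{equation}
By (\ref{q}), any acceleration today needs $sb<2-\Omega_{m0}/\Omega_{DE0}\simeq1.54$, and hence $\tilde\gamma\xi^b<10^{-31}$. Agreement with $\Lambda$CDM at $1\%$ needs $\tilde\gamma\xi^b<10^{-112}$. The values $\tilde\gamma=5$, $\xi=9$ give instead $b=2.12$ and a decelerating universe, with $q_0\simeq+0.2$.

\subsection{Running Newton constant}
\label{runG}

Consider any trajectory with $b(k)\ge b_*\ge0$ and $\eta_N(k)\ge-\mu$, where $\mu\ge0$, over the scales swept by the boundary of a weak static hole. Integrating in $\ln k$ gives
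\begin{equation}
\ln\frac{\Lambda_k}{\Lambda_0}\ge b_*\ln\frac{D_0}{D_S},\qquad
\ln\frac{G_k}{G_0}\ge-\mu\ln\frac{D_0}{D_S}.
\end{equation}
By (\ref{weak}), $\ln(D_0/D_S)$ differs from $\ln(1+z)$ by at most $\ln[(1+\epsilon)/(1-\epsilon)]$. Eqs.~(\ref{master}) and (\ref{avg}) therefore give
\begin{equation}
\Delta\ge0.0666\,b_*-0.157\,\mu .
\label{bG}
\end{equation}

The trajectories of \cite{ABMZ} have $\Lambda_k=\lambda_*k^2+h_2k^{2+\theta_2}$ with $\theta_2\ge0$. For positive coefficients we may take $b_*=2$, and agreement at $1\%$ then requires $\mu>0.78$. The solutions in \cite{ABMZ} keep $G_k$ almost constant, in order to respect local limits $|\dot G/G|\lesssim10^{-3}H_0$. For $\mu\le0.02$ we find $\Delta\ge13\%$.

There is also a pointwise statement. On the boundary $\dot G/G=-s\eta_NH$. If $b(k)\ge2$, Eqs.~(\ref{q}) and (\ref{s}) give, for any $\kappa$,
\begin{equation}
q\ge\frac{\Omega_m}{2}\Big(1-\frac{\dot G}{GH}\Big)-\epsilon\,\Omega_{DE}.
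\end{equation}
Up to the term of order $\epsilon$, acceleration requires $G$ to grow faster than the scale factor. This exception does occur: when the matter term dominates, $G_k\propto k^{-2}$ gives $q\simeq-1/2$, with $\dot G/G\simeq2H$.

A cutoff $k\propto D^{-p}$ with $p>0$ replaces $b$ and $\mu$ by $pb$ and $p\mu$ in (\ref{bweak}) and (\ref{bG}). The density cutoff of \cite{ABMZ} has $p\simeq3/4$ near the boundary, so with $b\geq2$ and nearly constant $G_k$ it fails as well.

\subsection{Matching at several length scales}
\label{spectrum}

One could still decline to read $D_0$ as a length, and keep it as a free constant. We now show that this fails when holes of different masses are present.

Ling, Yang, Yu and Zhang \cite{Ling} recently showed that a one-parameter family of static metrics admits an FLRW sector, within covariant Hamiltonian gravity, only if $(1-F)/R^2$ depends on the mass and radius through a mean density. The problem here is whether the functions $G,\Lambda$ and the integration constants can be chosen so that the proper-distance cutoff is compatible with a common background.

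Let $G$ and $\Lambda$ be arbitrary $C^1$ functions of $D>0$, the same for all holes. Take an expanding background of any curvature on a compact interval $I$ of scale factors, and put $f=H^2+\kappa/a^2$. Suppose that it is matched to infinitely many static holes with distinct comoving radii $r_n$, each with its own integration constant. Assume that the $r_n$ and the boundary proper radii $D_n(a)$ stay in a compact subset of $(0,\infty)$, and that $F$ on the boundaries is bounded away from zero. \emph{Then $f=c_1a^{-3}+c_2$ on $I$, with constants $c_1,c_2$.}

To prove this, put $A=8\pi\rho_0/3$. Eqs.~(\ref{fried}) and (\ref{D}) become
\begin{equation}
f(a)=\Phi(a,D_n(a)),\qquad
\Phi(a,D)=\frac{A\,G(D)}{a^3}+\frac{\Lambda(D)}{3},\qquad
\frac{dD_n}{da}=\frac{1}{\sqrt{r_n^{-2}-a^2f(a)}}.
\label{multi}
\end{equation}
Pass to a subsequence along which $r_n\to r_\infty$, with $r_n\ne r_\infty$, and $D_n$ converges at one point of $I$. By the last equation $D_n\to D_\infty$ uniformly. The limit is strictly increasing and also satisfies (\ref{multi}).

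The slope in (\ref{multi}) is strictly increasing in $r_n$. Hence $D_n-D_\infty$ is strictly monotone and vanishes for at most one $a$. For all $a$ outside a countable set we may therefore divide the identity $\Phi(a,D_n)-\Phi(a,D_\infty)=0$ by $D_n-D_\infty$ and let $n\to\infty$. This gives $\partial_D\Phi(a,D_\infty(a))=0$, which extends to all $a$ by continuity. If $\alpha(D)$ is the inverse function of $D_\infty$, then on the range of $D_\infty$
\begin{equation}
\frac{\Lambda'(D)}{3}=-\frac{A\,G'(D)}{\alpha(D)^3}.
\label{bianchi}
\end{equation}
This is the consistency condition $d\Lambda+8\pi\rho\,dG=0$ known from homogeneous RG cosmology \cite{BRir,Babic}.

Now suppose $G'(D_\infty(a_1))\ne0$ at an interior point $a_1$ of $I$. For $a$ near $a_1$ and large $n$, the point $D_n(a)$ lies in the range of $D_\infty$, and (\ref{bianchi}) gives
\begin{equation}
0=\Phi(a,D_n)-\Phi(a,D_\infty)=A\int_{D_\infty(a)}^{D_n(a)}G'(D)\big[a^{-3}-\alpha(D)^{-3}\big]\,dD .
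\end{equation}
Between the limits both factors of the integrand are nonzero and have fixed signs. So $D_n(a)=D_\infty(a)$ on a whole interval, which contradicts strict monotonicity. Therefore $G'=0$ on the range of $D_\infty$, and $\Lambda'=0$ there by (\ref{bianchi}). The first equation of (\ref{multi}) for $D_\infty$ now proves the claim.

For the model (\ref{power}) two masses suffice. If $b\ne0$, Eq.~(\ref{fried}) requires $D_1(a)=D_2(a)$ for all $a$, whereas the two slopes differ. In particular, the galaxy and cluster versions of the model in \cite{M} cannot describe the same spacetime unless $b=0$.

\subsection{Light propagation through the holes}

So far we have used the background expansion. Beams that cross the holes are focused less than in FLRW, which makes sources look fainter \cite{optics}. For classical Einstein--Straus models this has been studied in detail by expansion in the compactness of the holes \cite{Fleury}. We now give a bound for the running model that holds ray by ray, however many holes are crossed.

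Take a flat background with identical weak static holes in any non-overlapping arrangement, and let $2\le b\le5/2$. The source and the observer are comoving and lie in the background. The ray avoids the central bodies and has no conjugate point between them, as for a primary image.

Put $v=\sqrt{1-F}$. By (\ref{weak}), $v\le\nu\equiv\sqrt{2\epsilon}$. We use Painlev\'e--Gullstrand time, $dt=dT-v\,dR/F$, as is often done for the Oppenheimer--Snyder matching \cite{Adler}. The metric of a hole becomes $-dt^2+(dR-v\,dt)^2+R^2d\Omega^2$. By (\ref{fried}) the boundary obeys $\dot R_S=v$, so $t$ can be chosen to agree with cosmic time there. With $R=ar$ and $dt=a\,d\tau$, the whole spacetime outside the bodies has the metric
\begin{equation}
ds^2=a^2\big[-d\tau^2+|d\mathbf x-\mathbf u\,d\tau|^2\big].
\end{equation}
Here $\mathbf u=0$ in the background. In a hole $\mathbf u$ is radial, with component $u=v(ar)-\dot a r$. It vanishes on the boundary, and $|u|\le\nu$ because both terms lie in $[0,\nu]$.

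Define $Q(R)=-Rv'/v$, so that $Q(R_S)=q$. As in (\ref{q}), $Q$ is a weighted mean of $1/2$ and $sb/2-1$. By (\ref{s}) it lies in $[-\epsilon,1/2]$. At fixed $r$ we therefore have
\begin{equation}
|a\,\partial_au|=|q\,\dot ar-Q(R)\,v|\le(\tfrac12+\epsilon)\,\nu .
\end{equation}
A photon with covariant spatial momentum $\mathbf P$ has the Hamiltonian $E=|\mathbf P|+\mathbf u\cdot\mathbf P$, which is continuous across the boundaries. Since $dE/d\tau=\partial_\tau\mathbf u\cdot\mathbf P$,
\begin{equation}
\Big|\frac{d\ln E}{d\ln a}\Big|\le\sigma\equiv\frac{(\frac12+\epsilon)\,\nu}{1-\nu}<0.0072 .
\label{E}
\end{equation}
Normalize $E=1$ at the observer, so that $E\ge a^\sigma$ along the ray. The frequency measured normal to the slices is $\omega=|\mathbf P|/a$. For a source at $a_s$ this gives $1+z\ge a_s^{\sigma-1}$. The affine parameter obeys $|d\lambda|=dt/\omega\le(1+\nu)\,a^{1-\sigma}dt$.

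Next we check that $R_{\mu\nu}p^\mu p^\nu\ge0$ for the null tangent $p^\mu$. In the background this is the condition $q\ge-1$. In a hole, with $p_\perp$ the angular part of $p$ and a prime denoting $d/dR$,
\begin{equation}
R_{\mu\nu}p^\mu p^\nu=\Big(\frac{1-F}{R^2}+\frac{F''}{2}\Big)p_\perp^2
=\frac{b}{6R^2}\,(s\Lambda_kR^3)'\,p_\perp^2 .
\end{equation}
This is non-negative, because (\ref{weak}) and $b\le5/2$ give
\begin{equation}
\frac{d\ln(s\Lambda_kR^3)}{d\ln R}=4-(1+b)s-\frac{Qv^2}{F}>0 .
\end{equation}
The matching leaves no surface layers. The Sachs focusing equation \cite{SEF},
\begin{equation}
\frac{d^2d_A}{d\lambda^2}=-\Big(|\varsigma|^2+\tfrac12R_{\mu\nu}p^\mu p^\nu\Big)d_A ,
\end{equation}
where $\varsigma$ is the shear, then shows that the angular diameter distance $d_A$ is concave. As $d_A=0$ with unit slope at the observer, $d_A\le\lambda$.

Finally, $b\ge2$ and (\ref{weak}) give $aH\ge H_0\frac{1-\epsilon}{1+\epsilon}\sqrt{1+\Omega_{m0}(a^{-1}-1)}$. Combining these estimates, \emph{every such ray satisfies}
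\begin{equation}
H_0\,d_A(z)\le(1+\nu)\,\frac{1+\epsilon}{1-\epsilon}
\int_{(1+z)^{-1/(1-\sigma)}}^{1}\frac{a^{1-\sigma}\,da}{\sqrt{1+\Omega_{m0}(a^{-1}-1)}} .
\label{dA}
\end{equation}
As $\epsilon\to0$ this becomes the empty-beam distance of an open universe without a cosmological constant. At $z=0.5$ and $\Omega_{m0}=0.315$ it gives $H_0d_A<0.276$, against $0.292$ in $\Lambda$CDM. Since the luminosity distance is $(1+z)^2d_A$, a standard candle at this redshift is at least $0.12$ mag too bright along every one of these rays.

\section{Conclusions}
\label{III}

We have re-examined the swiss-cheese cosmology with a running cosmological constant, taking into account that its cutoff is defined by a length. The published limits $b\lesssim2.1$ follow from Eqs.~(\ref{bN}) and (\ref{amp}), and at the $1\%$ level they require holes at least eleven times longer than their areal radius. The metric of the model, with a core of astrophysical size, allows a factor of at most $1.5$. For real clusters the factor is unity to about one part in $10^4$.

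The $1\%$ limit consequently moves from $b\le2.08$ to $b\le0.151$, and late-time data give $b=0.26\pm0.12$. In terms of the anomalous dimension, $\eta=1.74\pm0.12$, whereas the fixed point has $\eta=0$. Cluster growth, a slowly running Newton constant and lensing by the holes do not restore the fixed point. The allowed region requires $\tilde\gamma\xi^b$ to be extremely small, so the model does not solve the fine-tuning problem.

These results have a definite scope. For a single hole mass, the Hubble rate fitted in \cite{ABKZ,M} remains a usable parametrization if $D_0$ is regarded as a new scale of at least about $200$ Mpc. It then no longer describes a proper distance, and it has no exact extension to a second mass. We have not excluded an IR fixed point of quantum gravity as such, only its use as the source of acceleration in this construction.

It would be interesting to study cutoffs that depend only on the mean density $M/R^3$, since they escape the obstruction of Sec.~\ref{spectrum}. If $G$ is constant and the running is a power law, they remain subject to the limit $pb\le15.1\,\delta$, where $k\propto a^{-p}$ on the boundary.

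\end{document}
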